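\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\title{Function Fields of Pythagoras Number Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Becker proved that if $-1$ is not a square in a field $K$, then every sum of
squares in $K(x)$ is a sum of two squares exactly when $K$ is hereditarily
pythagorean. Becher and Van Geel asked whether this condition on $K$ remains
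necessary for the function field of an arbitrary curve. We show that it does
if the genus is even or the function field is real, and we give
counterexamples in every odd genus. The parity comes from a Galois-invariant
theta characteristic.
\end{abstract}

\section{Introduction}

All fields in this note have characteristic different from $2$. The
\emph{Pythagoras number} $p(F)$ of a field $F$ is the least $n\le\infty$ such
that every sum of squares in $F$ is a sum of $n$ squares. A field is
\emph{pythagorean} if its Pythagoras number is $1$, and \emph{real} if $-1$ is
not a sum of squares in it. A real field is \emph{hereditarily pythagorean} if
all its finite real extensions are pythagorean; examples are $\R$ and
$\R((s))$.

A \emph{function field} $F/K$ is a finitely generated extension of
transcendence degree one such that $K$ is algebraically closed in $F$. We write
$C$ for the regular projective curve over $K$ with function field $F$, and
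$g=\dim_KH^1(C,\calO_C)$ for its genus. If $i=\sqrt{-1}$ lies in $K$, then
every element of $F$ is a sum of two squares, so suppose that $i\notin K$.
Witt~\cite{Witt} showed that $p(F)=2$ when $K=\R$.
Becker~\cite[Ch.~III]{Becker} showed that $p(K(x))=2$ if and only if $K$ is
hereditarily pythagorean. Becher and Van Geel~\cite[Question~4.4]{BVG} then
asked:
\begin{quote}
\emph{If $i\notin K$ and $p(F)=2$ for some function field $F/K$, must $K$ be
hereditarily pythagorean?}
\end{quote}

Grimm~\cite{Grimm} answered this affirmatively for curves of genus zero and for
Cassels--Catalan curves, by constructing closed points with suitable residue
fields. The general question is restated as open by Becher, Daans, Grimm,
Manzano-Flores and Zaninelli~\cite{BDGMZ}. We settle it in every genus.

\begin{theorem}\label{T:main}
Let $K$ be a field in which $-1$ is not a square.
\begin{itemize}
\item[\rm(a)] Let $F/K$ be a function field with $p(F)=2$. If its genus is
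even, or if $F$ is real, then $K$ is hereditarily pythagorean.
\item[\rm(b)] If $K$ is henselian for a non-trivial non-archimedean absolute
value, then for every odd $g\ge1$ there is a function field $F/K$ of genus $g$
with $p(F)=2$.
\end{itemize}
\end{theorem}

Part (b) applies to $\Q_2$, to $\Q_p$ for $p\equiv3\pmod 4$, and to $k((s))$
for any field $k$ not containing $i$. Thus the answer is positive in genus $g$
if and only if $g$ is even. For instance, every rational function on either of
the genus one curves
$$
  y^2+x^4+29x^2+1=0\ \text{ over }\Q_3,\qquad
  y^2+(x^2+1)^2+s^3x^2=0\ \text{ over }\Q((s))
$$
is a sum of two squares. The first base field is not real, and the second is
real but not pythagorean.

To prove (a), we show that in any counterexample to the question all residue
fields of $C$ contain $i$. The curve then has no point over a certain field
with absolute Galois group $\Z_2$. Over such a field, a lemma of
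Atiyah~\cite{Atiyah} on the $2$-torsion of the Jacobian gives an invariant
divisor class of degree $g-1$, and there is no Brauer obstruction to
representing it by an invariant divisor. This forces $g$ to be odd.

For (b) we write down curves all of whose residue fields do contain $i$. It is
known that on a curve with degenerate reduction, a non-square can be a square
in every completion; see the appendix of~\cite{CTPS}. We arrange this for the
constant $-1$, and construct the sums of two squares directly.

\section{Residue fields}\label{S:residue}

Fix an algebraic closure $\ol K$ of $K$, and put $G_L=\Aut(\ol K/L)$ for
$K\subseteq L\subseteq\ol K$. By the Artin--Schreier theorem, every non-trivial
element of finite order in $G_K$ is an involution, it sends $i$ to $-i$, and
its fixed field is real closed. Moreover,
\begin{equation}\label{E:central}
  \text{the centralizer in $G_K$ of an involution $c$ is $\{1,c\}$.}
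\end{equation}
Indeed, an element commuting with $c$ induces a $K$-automorphism of the fixed
field of $c$. This automorphism preserves the ordering and has finite orbits,
so it is the identity.

Call a field \emph{strictly non-real} if it is not real and does not contain
$i$. This property passes to extensions of odd degree. The first lemma is part
of Becker's description of hereditarily pythagorean
fields~\cite[Ch.~III]{Becker}.

\begin{lemma}\label{L:becker}
Suppose that $i\notin K$. Each of the following conditions implies the next.
\begin{itemize}
\item[\rm(i)] No finite extension of $K$ is strictly non-real.
\item[\rm(ii)] Every $\sigma\in G_K$ with $\sigma(i)=-i$ is an involution.
\item[\rm(iii)] $K$ is hereditarily pythagorean.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (i), and let $\sigma(i)=-i$. Every finite extension of $K$ fixed by
$\sigma$ is real, so the fixed field of $\sigma$ is real. Hence the closed
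subgroup generated by $\sigma$ contains an involution. As this subgroup is
abelian, it has order $2$ by~\eqref{E:central}.

Assume (ii), and let $L/K$ be finite with $i\notin L$. The group $G_L$ is
generated by the complement of its subgroup $G_{L(i)}$ of index $2$, hence by
involutions. So $L$ is an intersection of real closed fields, and is therefore
real and pythagorean.
\end{proof}

We need to descend condition (ii) along finite extensions. For this we use the
theorem of Diller and Dress: a field with a pythagorean finite extension is
itself pythagorean~\cite[Ch.~VIII, \S5]{Lam}.

\begin{lemma}\label{L:descent}
Let $L/K$ be a finite extension with $i\notin L$. If condition {\rm(ii)} holds
for $L$, then it holds for $K$.
\end{lemma}

\begin{proof}
The field $L$ is real, so the characteristic is zero. The group $H=G_{K(i)}$ is
torsion-free. Choose $c\in G_L\setminus H$. For $a\in G_{L(i)}$ we have
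$c^2=(ca)^2=1$. Thus conjugation by $c$ inverts $G_{L(i)}$, and this group is
abelian. Let $A_0\subseteq G_{L(i)}$ be an open normal subgroup of $G_K$, and
let $A$ be its centralizer in $H$. Then $A$ is open and normal in $G_K$. Its
center has finite index, so its commutator subgroup is finite by Schur's
theorem, and hence trivial. Thus $A$ is abelian.

Let $c'$ be any involution in $G_K$. For $a\in A$, the element $a\,(c'ac')$ of
$A$ commutes with $c'$, so it is trivial by~\eqref{E:central}. Hence $c'$
inverts $A$. It follows that $cc'\in H$ centralizes $A_0$, and so $cc'\in A$.
Consequently the involutions of $G_K$ are exactly the elements of $cA$, and we
must show that $A=H$. If not, there are $\gamma\in H\setminus A$ and a prime
$\ell$ with $\gamma^\ell\in A$.

Suppose that $\ell$ is odd. Write $\gamma^jc\gamma^{-j}=cb_j$ with $b_j\in A$.
Then
$$
  b_0=1,\qquad b_\ell=(\gamma^{-\ell})^2,\qquad
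  \gamma b_j\gamma^{-1}=b_1^{-1}b_{j+1}.
$$
For the involution $c'=cb_0b_1\cdots b_{\ell-1}$ this gives
$$
  \gamma c'\gamma^{-1}\ =\ c'\,b_1^{1-\ell}\,b_\ell\ =\ c'a^2\ =\ a^{-1}c'a,
  \qquad\text{where } a=b_1^{(1-\ell)/2}\gamma^{-\ell}\in A.
$$
So $a\gamma\in H$ commutes with $c'$, and $a\gamma=1$ by~\eqref{E:central}.
This contradicts $\gamma\notin A$.

Suppose that $\ell=2$. The normal subgroup $B=A\cup cA$ is generated by
involutions, so its fixed field $E$ is pythagorean. If $E'$ is the fixed field
of $B\cup\gamma B$, then $E=E'(\sqrt d)$ for a non-square $d\in E'$. Since $B$
contains all involutions, every real closure of $E'$ in $\ol K$ contains $E$.
Hence $d$ is positive in every ordering of $E'$, and so it is a sum of squares.
But $E'$ is pythagorean by the theorem of Diller and Dress, again a
contradiction.
\end{proof}

A point of $C$ over a field $L$ need not have residue field $L$. Grimm's
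results rest on realizing $L$ as a residue field on special curves. On an
arbitrary curve we can do this up to an extension of odd degree.

\begin{lemma}\label{L:moving}
Suppose that $K$ has characteristic zero, that $L/K$ is finite, and that
$C(L)\ne\emptyset$. Then some closed point of $C$ has a residue field which is
an extension of $L$ of odd degree.
\end{lemma}

\begin{proof}
The curve $C$ is smooth and geometrically integral. A large odd multiple of an
$L$-point defines a basepoint-free line bundle $\calL$ of odd degree on $C_L$.
Regard $V=H^0(C_L,\calL)$ as a vector space over $K$. The map
$s\mapsto(s^\tau)_\tau$ induces an isomorphism
$$
  V\otimes_K\ol K\ \cong\ \bigoplus_\tau H^0(C_{\ol K},\calL^\tau),
$$
where $\tau$ runs over the $K$-embeddings of $L$ in $\ol K$. On the right, the
tuples of non-zero sections with pairwise disjoint zero sets form a non-empty
Zariski open set. Since $K$ is infinite, this set contains some $s\in V$.

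As $\calL$ has odd degree, $s$ has a zero $q\in C(\ol K)$ with $[L(q):L]$ odd.
If $\sigma\in G_K$ fixes $q$, then $q$ is a common zero of $s$ and $s^\sigma$,
so $\sigma$ is the identity on $L$. Thus $K(q)=L(q)$.
\end{proof}

\begin{proposition}\label{P:residue}
Suppose that $i\notin K$ and that $K$ is not hereditarily pythagorean. If
$p(F)=2$, then the residue field of every closed point of $C$ contains $i$.
\end{proposition}

\begin{proof}
A standard argument shows that no residue field is strictly non-real. Let $v$
be the valuation at a closed point with non-real residue field, and let $\pi$
be a uniformizer. There are $a_j\in F$ with $v(1+\sum a_j^2)>0$. Then one of
$$
  1+\sum a_j^2\qquad\text{and}\qquad(1+\pi)^2+\sum a_j^2
$$
has valuation $1$. This element is a sum of two squares and has odd valuation,
so $-1$ is a square in the residue field.

Now suppose that some residue field $L$ does not contain $i$. Then $L$ is real,
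and the characteristic is zero. If $L$ had a strictly non-real finite
extension, Lemma~\ref{L:moving} applied to that extension would give a strictly
non-real residue field. So $L$ satisfies condition (i) of Lemma~\ref{L:becker},
and hence (ii). By Lemma~\ref{L:descent}, $K$ satisfies (ii). Thus $K$ is
hereditarily pythagorean, contrary to assumption.
\end{proof}

Over $p$-adic fields this necessary condition is also sufficient.

\begin{corollary}
Let $K$ be a finite extension of $\Q_p$ with $i\notin K$. Then $p(F)=2$ if and
only if the residue field of every closed point of $C$ contains $i$.
\end{corollary}

\begin{proof}
Necessity is Proposition~\ref{P:residue}. Conversely, suppose that all residue
fields contain $i$, and let $f\in F^*$. The quaternion algebra $(-1,f)$ splits
over the completion of $F$ at each closed point. Its class therefore lies in
$\Br(C)$ and vanishes at each closed point. By Lichtenbaum's
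theorem~\cite{Lichtenbaum}, evaluation at closed points gives an injection
$\Br(C)\to\Hom(\Pic(C),\Q/\Z)$. So $(-1,f)$ splits, and $f$ is a sum of two
squares. This applies to the non-square $-1$, so $p(F)=2$.
\end{proof}

\section{Curves of even genus}\label{S:even}

\begin{proposition}\label{P:theta}
Let $M$ be a perfect field with absolute Galois group $G\cong\Z_2$. Every
smooth projective geometrically integral curve $X$ of even genus over $M$ has a
rational point.
\end{proposition}

\begin{proof}
Let $\ol X=X_{\ol M}$, and let $V$ be the group of $2$-torsion points of its
Jacobian. A \emph{theta characteristic} is a class $\vartheta\in\Pic(\ol X)$
such that $2\vartheta$ is the canonical class. Its degree is one less than the
genus, hence odd. By Mumford~\cite{Mumford}, the formula
$$
  q_\vartheta(a)\ =\ h^0(\vartheta+a)+h^0(\vartheta)\pmod 2\qquad(a\in V)
$$
gives a bijection from the theta characteristics to the quadratic forms
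$V\to\Z/2$ whose bilinear form is the Weil pairing. The formula shows that this
bijection is $G$-equivariant.

We recall Atiyah's argument~\cite[\S5]{Atiyah} that one of these forms is
invariant. Let $\sigma$ be a topological generator of $G$, and let $q$ be any
of the forms. Since $\sigma$ preserves the Weil pairing, $q\circ\sigma-q$ is
linear. It vanishes on the kernel of $\sigma-1$, so it equals
$\lambda\circ(\sigma-1)$ for some linear form $\lambda$ on $V$. Then
$q-\lambda$ is invariant, and the corresponding theta characteristic
$\vartheta$ lies in $\Pic(\ol X)^G$.

The Hochschild--Serre spectral sequence gives an exact sequence
$$
  0\ \longrightarrow\ \Pic(X)\ \longrightarrow\ \Pic(\ol X)^G\
  \longrightarrow\ \Br(M).
$$
Here $\Br(M)=0$, because $M$ is perfect and $G$ has cohomological dimension
one. So $\vartheta$ is the class of a divisor on $X$, and $X$ has a closed
point of odd degree. Every finite extension of $M$ has degree a power of $2$,
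so this point is rational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(a)]
Suppose that $p(F)=2$ and that $K$ is not hereditarily pythagorean. By
Proposition~\ref{P:residue}, every closed point of $C$ has $i$ in its residue
field. By the Artin--Lang theorem~\cite{Lang}, a curve with real function field
has a closed point with real residue field. Hence $F$ is not real. It remains
to show that $g$ is odd.

By Lemma~\ref{L:becker}, some $\sigma\in G_K$ with $\sigma(i)=-i$ is not an
involution. By~\eqref{E:central}, the closed subgroup generated by $\sigma$
contains no involution. Its Sylow $2$-subgroup moves $i$, and is therefore
isomorphic to $\Z_2$. The fixed field $M\subseteq\ol K$ of this subgroup is
perfect and does not contain $i$. So every closed point of $C_M$ has even
degree over $M$. If $C$ is smooth, as it is when $K$ is perfect, then $g$ is
odd by Proposition~\ref{P:theta}.

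In general $C$ is still geometrically irreducible. Let $\nu\colon X\to C_M$ be
the normalization of $(C_M)_{\rm red}$. Then $X$ is smooth and geometrically
integral and has no $M$-point, so $\chi(\calO_X)$ is even by
Proposition~\ref{P:theta}. Let $\mu$ be the length of the local ring of $C_M$
at its generic point. In the Grothendieck group of coherent sheaves on $C_M$,
the difference $[\calO_{C_M}]-\mu[\nu_*\calO_X]$ is an integer combination of
classes of closed points. These have even degree, and so
$$
  1-g\ =\ \chi(\calO_{C_M})\ \equiv\ \mu\,\chi(\calO_X)\ \equiv\ 0\pmod 2.
$$
Thus $g$ is odd.
\end{proof}

\section{Curves of odd genus}\label{S:odd}

Suppose now that $i\notin K$ and that $K$ is henselian for a non-trivial
non-archimedean absolute value $|\cdot|$. Let $\calO$ be the valuation ring,
and fix $\pi\in K$ with $0<|\pi|<1$. The absolute value extends uniquely to
$\ol K$. For a polynomial $u$, let $\|u\|$ be the largest absolute value of a
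coefficient; this norm is multiplicative. By Hensel's lemma, $1+z$ is a
non-zero square in $K(z)$ whenever $z\in\ol K$ and $|z|<|4|$.

Write $g=2m-1$, and put $n=2m$ and $\delta=|4|^m$. (If the residue
characteristic is not $2$, then $\delta=|2|=1$.) Choose distinct
$a_1,\dots,a_m\in K$ with $|a_j|<|4|$, and $t\in K$ with
\begin{equation}\label{E:t}
  0\ <\ |t|\ <\ |16|\,\delta^{2n+2}\,|\pi|^2.
\end{equation}
Define monic polynomials of degrees $n$ and $2n$ by
$$
  P\ =\ \prod_{j=1}^m(x^2-a_jx+1),\qquad Q\ =\ P^2+t\,x^n.
$$
We have $Q=x^n\bigl(R(x+1/x)^2+t\bigr)$, where $R(z)=\prod_j(z-a_j)$. In
particular $Q(x)=x^{2n}Q(1/x)$. Since $R$ is separable, for all but finitely
many $t$ the roots of $R^2+t$ are simple and different from $\pm2$. We choose
such a $t$. Then $Q$ has $2n$ distinct roots, and
$$
  F\ =\ K(x,y),\qquad y^2+Q(x)=0,
$$
is a function field of genus $n-1=g$. The two curves in the introduction have
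$m=1$, $a_1=0$ and $t=\pi^3$.

Let $D$ be the set of non-zero sums of two squares in $F$. It is a subgroup of
$F^*$, and we will show that $D=F^*$.

\begin{lemma}\label{L:roots}
Let $\theta\in\ol K$.
\begin{itemize}
\item[\rm(a)] If $i\in K(\theta)$, then the minimal polynomial of $\theta$ is a
sum of two squares in $K[x]$.
\item[\rm(b)] If $|\theta|\le1$ and $|P(\theta)|<\delta$, then $i\in K(\theta)$.
\item[\rm(c)] If $i\notin K(\theta)$, then $Q(\theta)$ is a non-zero square in
$K(\theta)$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), the minimal polynomial over $K$ is the product of the minimal
polynomial over $K(i)$ and its conjugate. In (b), we have
$|\theta^2-a_j\theta+1|<|4|$ for some $j$. Hence $|\theta^2+1|<|4|$, and
$-\theta^2=1-(\theta^2+1)$ is a non-zero square. In (c), we may replace
$\theta$ by $1/\theta$ if necessary and assume that $|\theta|\le1$. Then
$|P(\theta)|\ge\delta$ by (b), and $|Q(\theta)/P(\theta)^2-1|<|4|$
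by~\eqref{E:t}.
\end{proof}

\begin{lemma}\label{L:small}
The group $D$ contains $K^*$ and every monic irreducible polynomial of degree
at most $n$ with coefficients in $\calO$.
\end{lemma}

\begin{proof}
Let $h$ be either $1$ or such a polynomial, and let $e=\deg h$. If $h\ne1$, let
$\theta$ be a root of $h$. By Lemma~\ref{L:roots}(a), we may assume that
$i\notin K(\theta)$. Put $\tau=|t|/(|4|\delta^{2n})$, so that
\begin{equation}\label{E:tau}
  |t|\ \le\ \tau\ <\ |4|\,\delta^2\,|\pi|^2.
\end{equation}
We first find a polynomial $\varepsilon\in K[x]$ with
\begin{equation}\label{E:eps}
  \deg\varepsilon<e,\qquad\|\varepsilon\|\le\tau,\qquad
  (P+\varepsilon)^2\equiv Q\pmod h.
\end{equation}
If $h=1$, take $\varepsilon=0$. Otherwise let $S=\calO[x]/(h)=\calO[\theta]$.
This is a domain which is finite over $\calO$, so it is a henselian local ring.
Let $\rho\in\calO$ be the determinant of multiplication by $P(\theta)$ on $S$.
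Then $P(\theta)$ divides $\rho$ in $S$ by the Cayley--Hamilton theorem, and
$|\rho|=|P(\theta)|^e\ge\delta^n$ by Lemma~\ref{L:roots}(b). Therefore
$$
  z\ :=\ \frac{t\,\theta^n}{4P(\theta)^2}\ \in\ \beta S,\qquad
  \text{where }\ \beta=\frac{t}{4\rho^2}\ \text{ and }\ |\beta|\le\tau<1.
$$
By Hensel's lemma, $w^2+w=z$ for some $w$ in the maximal ideal of $S$, and then
$w=z/(1+w)\in\beta S$. Let $\varepsilon$ be the polynomial of degree less than
$e$ with $\varepsilon(\theta)=2P(\theta)w$. Its coefficients lie in
$\beta\calO$, and
$(P+\varepsilon)(\theta)^2=P(\theta)^2(1+4z)=Q(\theta)$. This
gives~\eqref{E:eps}.

We may now write
$$
  (P+\varepsilon)^2-Q\ =\ 2P\varepsilon+\varepsilon^2-tx^n\ =\ hh_1,
  \qquad\deg h_1\le n,\quad\|h_1\|\le\tau.
$$
Let $\lambda\in K$ satisfy
\begin{equation}\label{E:lambda}
  \frac{\tau}{|2|\,\delta}\ <\ |\lambda|\ <\ |2|\,\delta.
\end{equation}
By~\eqref{E:tau}, the ratio of the upper bound to the lower bound exceeds
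$|\pi|^{-2}$. So every square class of $K^*$ contains such a $\lambda$. In $F$
we have
\begin{equation}\label{E:key}
  (P+\varepsilon+\lambda h)^2+y^2\ =\ 2\lambda h\,N,\qquad
  N\ =\ P+\varepsilon+\frac{\lambda h}{2}+\frac{h_1}{2\lambda}.
\end{equation}
Here $\deg N\le n$ and $\|N-P\|<\delta\le|4|$. Thus $N$ lies in $\calO[x]$ and
has degree $n$, and its leading coefficient is the square of a unit. Each root
$\eta$ of $N$ therefore satisfies $|\eta|\le1$ and
$|P(\eta)|=|(P-N)(\eta)|<\delta$. By Lemma~\ref{L:roots}(b) and (a), every
monic irreducible factor of $N$ lies in $D$. Hence $N\in D$, and
$2\lambda h\in D$ by~\eqref{E:key}.

Taking $h=1$ and varying $\lambda$ subject to~\eqref{E:lambda}, we get
$K^*\subseteq D$. It follows that $h\in D$ in the other cases as well.
\end{proof}

\begin{proposition}\label{P:rational}
The group $D$ contains $K(x)^*$.
\end{proposition}

\begin{proof}
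We show by induction on $e$ that every monic irreducible $h\in K[x]$ of degree
$e$ lies in $D$. Let $\theta$ be a root of $h$. As before, we may assume that
$i\notin K(\theta)$.

Suppose that $e\le n$. If $|\theta|\le1$, then $h\in D$ by
Lemma~\ref{L:small}; in particular $x\in D$. If $|\theta|>1$, the same lemma
applies to the minimal polynomial $h^*$ of $1/\theta$. The automorphism
$(x,y)\mapsto(1/x,\,y/x^n)$ of $F$ preserves $D$, and so
$h=h(0)\,x^e\,h^*(1/x)\in D$.

Suppose that $e>n$. By Lemma~\ref{L:roots}(c), there are $u,h_1\in K[x]$ with
$\deg u<e$ and
$$
  u^2+y^2\ =\ u^2-Q\ =\ hh_1.
$$
This polynomial is non-zero and has degree less than $2e$, so $\deg h_1<e$. By
induction $h_1\in D$, and hence $h\in D$.
\end{proof}

The last step is an explicit form of the norm principle of Elman and
Lam~\cite{EL}.

\begin{proof}[Proof of Theorem~\ref{T:main}(b)]
Let $f\in F^*$. To show that $f\in D$, we may assume by
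Proposition~\ref{P:rational} that $f=a+by$, where $a,b\in K[x]$ are coprime.
The norm of $f$ to $K(x)$ is the non-zero polynomial $W=a^2+Qb^2$. Since $Q$ is
monic of even degree and $i\notin K$, the leading coefficient of $W$ is a sum
of two squares in $K$. Every root $\theta$ of $W$ has $i\in K(\theta)$, for
otherwise Lemma~\ref{L:roots}(c) would force $a(\theta)=b(\theta)=0$. By
Lemma~\ref{L:roots}(a), we conclude that $W=u^2+v^2$ with $u,v\in K[x]$.

After interchanging $u$ and $v$ and changing signs if necessary, we have
$a+u\ne0$. Since $f^2-2af+W=0$,
$$
  (f+u)^2+v^2\ =\ 2(a+u)\,f.
$$
As $2(a+u)\in D$ by Proposition~\ref{P:rational}, this gives $f\in D$. Thus
every element of $F$ is a sum of two squares. One of them, namely $-1$, is not
a square, and so $p(F)=2$.
\end{proof}

\end{document}
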